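\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\begin{document}
\title{Free Fall of a Bound Quantum System and a Generalized Uncertainty Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A generalized uncertainty principle makes the fall of a particle depend on its mass. It has been argued that the weak equivalence principle is recovered for composite bodies, or when the deformation parameter scales as the inverse squared mass. It will be shown that zero--point motion prevents this recovery. For the quadratic deformation, a body released in its ground state falls with an acceleration $a$ obeying $(a/g)(a/g-1)\ge\ell^2/\sigma^2$, where $\ell$ is the minimal length and $\sigma$ the quantum spread of the separations between constituents. This holds to all orders in the deformation, for any number of constituents, and for a class of attractive forces that includes the Coulomb, Yukawa and harmonic ones. It will also be proved that no other deformation function with a minimal length, and no other kinetic energy, restores the universality of free fall. Subject to a nuclear model, the MICROSCOPE result bounds the minimal length of the nucleon by a few times $10^{-22}$ m.
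\end{abstract}

\section{Introduction}

Several attempts to join quantum theory with gravitation suggest that a particle cannot be localized below a length comparable to $L_p=\sqrt{\hbar G/c^3}$. The usual way to express this is a generalized uncertainty principle (GUP), based on the algebra [1]
\begin{equation}\label{kmm}
[\hat x,\hat p]=i\hbar(1+\beta\hat p^2),\qquad \beta=\epsilon(L_p/\hbar)^2,
\end{equation}
whose minimal length is $\ell=\hbar\sqrt\beta$. Camacho [2] studied one particle in a homogeneous gravitational field, to first order in $\beta$. He found a mass--dependent evolution and concluded that the weak equivalence principle (WEP) fails.

Later work weakened this conclusion. The center of mass of $N$ equal constituents carries the parameter $\beta/N^2$ [3, 4], and the trajectory depends only on the product of the deformation parameter and the squared mass. Tkachuk [5] inferred that bodies made of one species obey WEP, and that all bodies do if $\beta_im_i^2$ is the same for every species. This recovery was extended to general deformation functions in [6]. It rests on giving all the constituents the same velocity, which a bound quantum state does not allow.

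Some effects of internal motion are known. Quesne and Tkachuk [3] obtained its coupling to the center of mass at first order, and from it a temperature--dependent effective mass. Samar and Tkachuk [7] solved particular one--dimensional two--body problems whose levels depend on the total momentum. The usual GUP Hamiltonians lack Galilean invariance [8]. In related frameworks, WEP has been examined for point particles with modified dispersion relations [9], and the kinetic energy of nucleons has been used to constrain Lorentz violation [10].

In the present work the fall of an interacting $N$--body system will be treated without expanding in $\beta$. We prove a lower bound on the violation of WEP, with an optimal constant, which survives both $N\to\infty$ and any choice of the $\beta_i$ (Theorem 1). We then show that a violation follows from the minimal length itself, whatever the deformation function and the kinetic energy (Theorem 2). To our knowledge both results are new. The first proof uses the convexity method of Brascamp and Lieb [11], together with a decomposition into Gaussians of the kind employed for the polaron [12].

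\section{GUP and the motion of a bound body in a homogeneous gravitational field}

Let us take $N\ge2$ particles in $d$ dimensions, with arbitrary masses $m_i$ and parameters $\beta_i>0$. We write $M=\sum m_i$, $w_i=m_i/M$ and $\ell_i=\hbar\sqrt{\beta_i}$. The operators are represented by
\begin{equation}\label{rep}
x_i=i\hbar\nabla_{k_i},\qquad p_i=\frac{k_i}{|k_i|}\frac{\tan\theta_i}{\sqrt{\beta_i}},\qquad \theta_i=\sqrt{\beta_i}\,|k_i|<\frac\pi2 .
\end{equation}
For $d=1$ this is exactly (\ref{kmm}). For $d=3$ it reproduces, at first order, the algebra with commuting coordinates used in [3], whose parameter is our $\beta/3$. If $e$ is the downward unit vector, the Hamiltonian is
\begin{equation}\label{ham}
H=H_0-MgX,\qquad H_0=\sum_iT_i(k_i)+V,\qquad X=\sum_iw_i\,e\cdot x_i .
\end{equation}
Here $T_i=p_i^2/2m_i$, and $V$ depends on the differences $x_i-x_j$. Wave functions are extended by zero outside the region (\ref{rep}), where we put $T_i=+\infty$, and $V$ is defined by its ordinary quadratic form on such functions. For springs this gives Dirichlet conditions, which are the ones that enforce the minimal uncertainty.

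The Hessian $G_i$ of $T_i$ has the eigenvalue $F(\theta_i)/m_i$ along $k_i$ and $F_\perp(\theta_i)/m_i$ across it, with
\begin{equation}
F(\theta)=(1+\tan^2\theta)(1+3\tan^2\theta),\qquad F_\perp(\theta)=\frac1\theta\int_0^\theta F(\theta')\,d\theta' .
\end{equation}
Denoting by $\alpha_i$ the angle between $k_i$ and $e$, we define
\begin{equation}\label{mu}
\mu_i=\frac{e\cdot G_i^{-1}e}{m_i}=\frac{\cos^2\alpha_i}{F(\theta_i)}+\frac{\sin^2\alpha_i}{F_\perp(\theta_i)},\qquad z=\sum_iw_i\av{\mu_i}.
\end{equation}
Since $\mu_i<1$ for $k_i\neq0$, every normalizable internal state has $z<1$.

\bigskip
\noindent{\it Motion equations.} The operator $K=\sum k_i$ commutes with $H_0$. Put $k_i=q_i+w_iK$, with $\sum q_i=0$. At fixed $K$ the operator $H_0$ becomes
\begin{equation}
\HH(K)=V+W(q,K),\qquad W(q,K)=\sum_iT_i(q_i+w_iK).
\end{equation}
Let $E(K)$ be the bottom of its spectrum. By time reversal $E(-K)=E(K)$. We call the body {\it bound} if $E(0)$ is an isolated, nondegenerate eigenvalue.

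As in [2] we use the Heisenberg equations, for times before $K$ reaches the edge of its range:
\begin{equation}\label{heis}
\frac{dK}{dt}=Mg\,e,\qquad \frac{dX}{dt}=\sum_iw_i\,e\cdot\nabla T_i,\qquad \frac{dH_0}{dt}=Mg\frac{dX}{dt}.
\end{equation}
In a stationary internal state $[H_0,\dot X]$ has zero mean, so the acceleration at the instant of release is
\begin{equation}\label{sudden}
\av{\ddot X(0)}=g\sum_iw_im_i\av{e\cdot G_ie}\ge g\sum_iw_i\av{1/\mu_i}\ge g/z>g .
\end{equation}
This is true for any $V$. It does not settle the question, because within one internal period the forces between the constituents start to affect $\dot X$, and they might cancel the excess. What we need is the sustained acceleration.

Let the body start in its internal ground state, with a distribution $\rho(K)$. By (\ref{heis}) this distribution is shifted rigidly by $Mgt\,e$, and the distance fallen is the gain in $\av{H_0}$ divided by $Mg$. As $\HH(K)\ge E(K)$,
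\begin{equation}\label{fall}
\av{X(t)-X(0)}\ge\frac1{Mg}\int\rho(K)\,[E(K+Mgt\,e)-E(K)]\,dK .
\end{equation}
The two sides differ only through the internal excitation produced by the fall, so they agree in the adiabatic limit of a weak field. For release from rest, that is, for a narrow symmetric packet around $K=0$, the right--hand side becomes
\begin{equation}\label{D}
D(t)=\frac{E(Mgt\,e)-E(0)}{Mg}.
\end{equation}
The sustained acceleration is therefore $Mg\,(e\cdot\nabla)^2E$. In order not to assume differentiability we define it as
\begin{equation}\label{acc}
a(K)=Mg\,\liminf_{\delta\to0}\frac{E(K+\delta e)+E(K-\delta e)-2E(K)}{\delta^2}.
\end{equation}
A single particle has $a(0)=g$, whatever its $m$ and $\beta$. Hence WEP demands $a(0)=g$ for every body.

\bigskip
\noindent{\it A comparison lemma.} Consider pair forces of the form
\begin{equation}\label{class}
V=\sum_{i<j}\varphi_{ij}(|x_i-x_j|^2),\qquad (-1)^{n-1}\varphi_{ij}^{(n)}\ge0\ \mbox{ on }(0,\infty)\mbox{ for all }n\ge1,
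\end{equation}
each pair potential being locally integrable in $\mathbb R^d$. This class contains $r^\lambda$ for $0<\lambda\le2$, Gaussian and exponential wells, the attractive Coulomb and Yukawa potentials in $d=3$, and all positive combinations of these. We call $V$ {\it harmonic} if all the $\varphi_{ij}$ are linear and the springs connect all the particles. No exchange symmetry is imposed. Bosons are covered as well, since the ground state is positive in $q$, and hence symmetric.

\medskip
\noindent{\bf Lemma.} {\it Let $V$ satisfy (\ref{class}). Let $U(q,s)$, $|s|\le\delta$, be bounded below and jointly convex, the value $+\infty$ being allowed, and let $\EE(s)$ be the bottom of the spectrum of $V+U(\cdot,s)$. If $U(-q,-s)=U(q,s)$, then $\EE(s)\ge\EE(0)$. If $V$ is harmonic, then $\EE$ is convex, with no symmetry assumption.}

\medskip
\noindent{\it Proof.} Suppose first that the $\varphi_{ij}$ are bounded below. Let $\gamma(q)$ be a centered Gaussian and put $Z_\tau(s)=\av{\gamma,e^{-\tau(V+U(\cdot,s))}\gamma}$. Trotter's formula holds for the form sum of any two operators bounded below, even when the form domains are not dense [13]. Thus
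\[
Z_\tau(s)=\lim_{L\to\infty}\av{\gamma,(e^{-\tau V/L}e^{-\tau U/L})^L\gamma}.
\]
Condition (\ref{class}) makes $e^{-\tau\varphi_{ij}/L}$ completely monotone. By Bernstein's theorem [14], $e^{-\tau\varphi_{ij}(r^2)/L}$ is then an integral of the Gaussians $e^{-cr^2}$, $c\ge0$, against a finite positive measure. The operator $e^{-c|x_i-x_j|^2}$ averages the wave function over a centered Gaussian momentum transfer between $i$ and $j$. So the $L$-th approximant is a superposition, with positive weights independent of $s$, of integrals
\begin{equation}\label{path}
I(s)=\int dq\,d\zeta\;e^{-|\zeta|^2}\gamma(q)\,\gamma(q^{(L)})\prod_{l=1}^Le^{-\tau U(q^{(l)},s)/L},
\end{equation}
where $\zeta$ collects the rescaled transfers and each $q^{(l)}$ is linear in $(q,\zeta)$.

The integrand is log--concave in $(q,\zeta,s)$. Pr\'ekopa's theorem [15] states that integrating a log--concave function over some of its variables leaves a log--concave function, so $I$ is log--concave. If $U$ is even, then $I$ is even, and therefore $I(s)\le I(0)$. This inequality survives the superposition and the limit, giving $Z_\tau(s)\le Z_\tau(0)$. If $V$ is harmonic there is no superposition, and $Z_\tau$ is itself log--concave.

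The semigroup preserves positivity, so $\av{f,e^{-\tau(V+U)}f}\le C^2Z_\tau$ whenever $|f|\le C\gamma$. Such functions $f$ are dense, whence $\EE(s)=-\lim_{\tau\to\infty}\tau^{-1}\log Z_\tau(s)$. Both claims follow.

For a singular potential, apply the result to $\varphi_{ij}(r^2+r_0^2)$. As $r_0\downarrow0$ the quadratic forms decrease to the original one, and so do their infima. $\square$

\bigskip
\noindent{\it The sustained acceleration.} Take a bound body with forces (\ref{class}) and $K=0$. If $V$ is harmonic, $K$ may be any interior point of its range: $\HH(K)$ is then a Dirichlet Schr\"odinger operator on a bounded convex region, and its ground state is always isolated and nondegenerate. In the allowed region define
\[
S(q)=\Bigl(\sum_ie\cdot G_i^{-1}e\Bigr)^{-1}=\Bigl(M\sum_iw_i\mu_i\Bigr)^{-1}.
\]
A displacement $(q',s')$ of the arguments of $W(q,K+se)$ changes $k_i$ by $\xi_i=q_i'+w_is'e$, and $\sum e\cdot\xi_i=s'$. By the Cauchy--Schwarz inequality, the Hessian of $W$ at $s=0$ satisfies
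\begin{equation}\label{schur}
\sum_i\xi_i\cdot G_i\xi_i\ge S(q)\,s'^2 .
\end{equation}
Choose a smooth function $\chi(q)$, with $0\le\chi<1$ and compact support in the allowed region. Take it even if $K=0$. For $|s|\le\delta$ put
\begin{equation}
U(q,s)=W(q,K+se)+\tfrac12(\delta^2-s^2)\,\chi(q)S(q).
\end{equation}
Outside the support of $\chi$ the Hessian of $U$ is that of $W$. On this compact support it differs by a uniform $O(\delta)$ from the form
\[
\sum_i\xi_i\cdot G_i\xi_i-\chi Ss'^2\ge(1-\max\chi)\sum_i|\xi_i|^2/m_i ,
\]
where (\ref{schur}) was used. This form is positive definite, so $U$ is convex for small $\delta$. It is also even when $K=0$.

At $s=\pm\delta$ the added term vanishes, so $\EE(\pm\delta)=E(K\pm\delta e)$. In both cases the lemma gives
\begin{align}
\tfrac12[E(K+\delta e)+E(K-\delta e)]&\ge\inf{\rm spec}\,\bigl[\HH(K)+\tfrac12\delta^2\chi S\bigr]\nonumber\\
&=E(K)+\tfrac12\delta^2\av{\chi S}+O(\delta^4).
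\end{align}
The last step is a bounded perturbation of an isolated, nondegenerate eigenvalue, and the mean is taken in the exact ground state of $\HH(K)$. Let $\delta\to0$, then $\chi\uparrow1$, and apply Jensen's inequality. We obtain
\begin{equation}\label{main}
\frac ag\ge\Bigl\langle\frac1{\sum_iw_i\mu_i}\Bigr\rangle\ge\frac1z>1 .
\end{equation}
The internal forces therefore cannot bring the acceleration below the bound $g/z$ found in (\ref{sudden}).

\bigskip
\noindent{\it Relation with the size of the bonds.} Let $u_0=\sqrt{1-1/F}$ and $y=\tan^2\theta$. We have $F-1=y(4+3y)$ and $F'=4\tan\theta\,(1+y)(2+3y)$, so that
\[
F'^2-16F(F-1)=16y^2(1+y)(1+12y+9y^2)\ge0 .
\]
This yields the first inequality below. The others follow by integration and the Cauchy--Schwarz inequality:
\[
u_0'=\frac{F'}{2F\sqrt{F(F-1)}}\ge\frac2F,\qquad \frac{u_0}\theta\ge\frac2\theta\int_0^\theta\frac{d\theta'}{F}\ge\frac2{F_\perp}.
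\]
Comparing with (\ref{mu}), the bounded Lipschitz function $u_i=u_0(\theta_i)\cos\alpha_i$ obeys
\begin{equation}
u_i^2\le1-\mu_i,\qquad e\cdot\nabla_{k_i}u_i=\sqrt{\beta_i}\Bigl(u_0'\cos^2\alpha_i+\frac{u_0}{\theta_i}\sin^2\alpha_i\Bigr)\ge2\sqrt{\beta_i}\,\mu_i .
\end{equation}
Let $\sigma_i$ be the smallest, over $j\ne i$, of the standard deviations of $e\cdot(x_i-x_j)$. The commutator of this separation with $u_i$ is $i\hbar\,e\cdot\nabla_{k_i}u_i$. Robertson's uncertainty relation then gives $\sigma_i^2(1-\av{\mu_i})\ge\ell_i^2\av{\mu_i}^2$, and consequently
\[
z^2\le\Bigl(\sum_iw_i\frac{\ell_i^2\av{\mu_i}^2}{\sigma_i^2}\Bigr)\Bigl(\sum_iw_i\frac{\sigma_i^2}{\ell_i^2}\Bigr)\le(1-z)\sum_iw_i\frac{\sigma_i^2}{\ell_i^2}.
\]
By (\ref{main}), $(a/g)(a/g-1)\ge(1-z)/z^2$. We have proved our first result.

\medskip
\noindent{\bf Theorem 1.} {\it For any $N\ge2$, any dimension, and any $m_i,\beta_i>0$, a bound body with forces (\ref{class}), at rest in its ground state, has $a>g$ and}
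\begin{equation}\label{unc}
\frac ag\Bigl(\frac ag-1\Bigr)\ge\Bigl(\sum_i\frac{m_i}M\frac{\sigma_i^2}{\ell_i^2}\Bigr)^{-1}.
\end{equation}
{\it If the forces are harmonic, this holds at every total momentum.}

\medskip
For a common minimal length the right--hand side is $\ell^2/\sigma^2$, with $\sigma^2=\sum w_i\sigma_i^2$. The estimate of $z$ used no property of the state. Hence the instantaneous acceleration (\ref{sudden}) also obeys (\ref{unc}), for arbitrary forces, statistics and stationary bound states.

\bigskip
\noindent{\it The bound is sharp.} Let $d=1$ and join $N$ equal particles in a chain,
\[
V=\tfrac12m\omega^2\sum_{j=1}^{N-1}(x_j-x_{j+1})^2,\qquad \nu=\beta m\hbar\omega .
\]
A rest length can be added by shifting the $x_j$. For $N=2$ and $K=0$ the internal problem is the oscillator of [1]. Its ground state is $\cos^n\theta$, with $n(n-1)=2/\nu^2$, and we assume $n>3/2$.

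Inequality (\ref{main}) gives $a/g\ge\av F$. For the converse, use $\cos^n\theta$ as a trial function at $K=\delta$, cut off in a layer of width proportional to $\delta$ at the edges. The cutoff costs an energy $O(\delta^{2n-1})=o(\delta^2)$. On the remaining support $[W(q,\delta)-W(q,0)]/\delta^2$ tends to $F/4m$ and is dominated by a multiple of $F$. Hence $a/g=\av F$. The elementary integrals of powers of $\cos\theta$ give
\begin{equation}
\frac ag=\frac{4n^2}{(2n-1)(2n-3)},\qquad \frac{\sigma^2}{\ell^2}=\frac{n^2}{2n-1}.
\end{equation}
As $\nu\to0$ both sides of (\ref{unc}) behave as $2/n$. The constant in Theorem 1 cannot be improved.

\bigskip
\noindent{\it The effect survives for large $N$.} Consider the same chain with arbitrary $N$, and suppose $\nu\le10^{-2}$ and $\sqrt\beta|K|/N\le0.2$. Write $k_i=K/N+Q_i-Q_{i-1}$, with $Q_0=Q_N=0$, so that $x_j-x_{j+1}=i\hbar\,\partial/\partial Q_j$. Take the trial function $\prod_j\cos(\pi Q_j/2b)$ on $|Q_j|<b=\sqrt{m\hbar\omega}$, for which $\av{Q_j^2}=b^2(1/3-2/\pi^2)$.

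On its support $\theta_i\le0.4$, and so $F<2$. Taylor's formula gives there $W\le NT(K/N)+m^{-1}\sum(Q_i-Q_{i-1})^2$. Therefore
\[
E(K)-NT(K/N)\le(N-1)\hbar\omega\Bigl(\frac{\pi^2}8+\frac23-\frac4{\pi^2}\Bigr)<\frac32(N-1)\hbar\omega .
\]
By convexity $W\ge NT(K/N)$ everywhere, so the same bound holds for $\av V$ in the true ground state. The mean of the $N-1$ bond variances is thus at most $3\hbar/m\omega$. Assign the bond of least variance to both its ends, and every other bond to its end farther from that one. This shows that $\sigma^2\le3\hbar/m\omega$, and (\ref{unc}) becomes
\begin{equation}\label{chain}
\frac ag\Bigl(\frac ag-1\Bigr)\ge\frac{\beta m\hbar\omega}3\qquad\mbox{for every }N\ge2 .
\end{equation}
The bound is uniform in $N$, although the excitation gap of the undeformed chain closes as $N\to\infty$.

\bigskip
\noindent{\it Other deformations.} One may still hope to recover WEP by changing the model. For $[\hat x,\hat p]=i\hbar f(\hat p)$, with $f$ even and positive, the variable $k=\int_0^pdp'/f(p')$ is conjugate to $x$. A minimal length exists exactly when $k$ has a finite range $|k|<B$, and then $\ell=\pi\hbar/2B$ [16].

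Let us keep only this property. In any dimension, let $x=i\hbar\nabla_k$ on the ball $|k|<B$, and let the kinetic energy $T(k)$ be any even continuous function on that ball, bounded below. This includes the undeformed $k^2/2m$, for which a single particle follows Newton's law until it reaches the cutoff.

Join two particles of the same species with a spring of stiffness $\kappa$. With $k_{1,2}=K/2\pm q$,
\[
\HH_\kappa(K)=-\tfrac12\kappa\hbar^2\nabla_q^2+T(K/2+q)+T(K/2-q)
\]
acts on $\Omega_K=\{q:|K/2\pm q|<B\}$, with Dirichlet conditions. Fix $0<|K|<2B$, and let $\lambda_K$ be the lowest Dirichlet eigenvalue of $-\nabla^2$ on $\Omega_K$. The region $\Omega_0$ is the ball of radius $B$. By the parallelogram law, $\Omega_K$ lies inside the ball of radius $\sqrt{B^2-|K|^2/4}$. Hence $\lambda_K\ge\lambda_0/(1-|K|^2/4B^2)$.

As $\kappa\to\infty$ we have $E_\kappa(K)/\kappa\to\hbar^2\lambda_K/2$, and likewise at $K=0$. The lower estimate holds because $T$ is bounded below, and the upper one follows from trial functions of compact support. Thus
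\begin{equation}
\lim_{\kappa\to\infty}\frac{E_\kappa(K)-E_\kappa(0)}\kappa\ge\frac{\hbar^2\lambda_0}2\,\frac{|K|^2}{4B^2-|K|^2}>0 .
\end{equation}
The quadratic form of $\HH_\kappa(K)$ is affine in $\kappa$, with a domain independent of $\kappa>0$, and its lowest eigenvalue is isolated and nondegenerate. Such an eigenvalue is real analytic in $\kappa$ ([17], Ch.~VII, \S4). The level sets of a nonconstant analytic function are discrete, so (\ref{D}) gives our second result.

\medskip
\noindent{\bf Theorem 2.} {\it Let $B<\infty$, let $T$ be as above, and fix a time with $0<mgt<B$. The distance $D(t)$ through which the two--particle body falls is a real analytic, unbounded function of $\kappa\in(0,\infty)$. It coincides with any prescribed value only on a discrete set of stiffnesses.}

\medskip
These bodies have the same mass and the same constituents, and differ only in their internal structure. Since one species suffices, no relation between the parameters of different species can make their fall universal.

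\section{Conclusions}

We have studied a bound quantum system in a homogeneous gravitational field in the presence of a GUP. The mass dependence found in [2] can be removed by taking $\beta_i\propto m_i^{-2}$, but the dependence on internal structure cannot. Within the class (\ref{class}), every bound ground state falls faster than a free particle at rest, by at least the amount (\ref{unc}). Theorem 2 shows that changing the deformation does not restore WEP.

Let us turn to the size of the effect in real matter. Heavy nuclei involve fermions and repulsive forces, so here we use ordinary first--order perturbation theory instead of Theorem 1. The perturbation is $\sum\beta_i|q_i+m_iv\,e|^4/3m_i$, where $K=Mv\,e$. Its mean in an unperturbed state with vanishing odd moments gives
\begin{equation}\label{first}
\frac ag\simeq1+\frac43\sum_iw_i\beta_i\av{|q_i|^2+2(e\cdot q_i)^2}+4v^2\sum_iw_i\beta_im_i^2 .
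\end{equation}
At $v=0$ this agrees with the expansion of the lower bound (\ref{main}). The last term is the one discussed in [2, 5]. The middle term is the coupling of [3], which was evaluated there for classical thermal motion. The zero--point kinetic energy of a nucleon exceeds the thermal one at room temperature by more than eight orders of magnitude.

For unpolarized nuclei with kinetic energy $\bar T$ per nucleon, the middle term is $\frac{40}9\beta m_N\bar T$, where $m_N$ is the nucleon mass. The Woods--Saxon tables of [10] give $\bar T=22.69$ MeV for $^{48}$Ti and $21.64$ MeV for $^{195}$Pt. The E\"otv\"os parameter is then
\begin{equation}\label{eta}
\eta({\rm Ti,Pt})\simeq\tfrac{40}9\,\beta m_N(\bar T_{\rm Ti}-\bar T_{\rm Pt})\simeq2.9\times10^{-41}\,\epsilon .
\end{equation}
We assume here that the undeformed theory satisfies WEP, binding energies included. For $v\lesssim10^{-3}c$ the whole last term of (\ref{first}) is about a thousandth of (\ref{eta}), or less. Electrons are negligible both for a universal $\beta$ and for the scaling of [5].

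MICROSCOPE measured $\eta({\rm Ti,Pt})=[-1.5\pm2.3\,({\rm stat})\pm1.5\,({\rm syst})]\times10^{-15}$ [18]. Taking $|\eta|<7\times10^{-15}$, we find for the nucleon
\begin{equation}\label{bound}
\epsilon\lesssim2.4\times10^{26},\qquad \ell\lesssim2.5\times10^{-22}\ {\rm m}.
\end{equation}
The review [19], after allowing for the problems with composite systems, singles out $10^{30}$ as the best limit on the dimensionless parameter. The WEP analysis of the Sun--Earth--Moon system in [20] gives lengths of order $10^{-18}$ m.

Two limitations must be kept in mind.

Firstly, (\ref{bound}) is an order--of--magnitude estimate. It treats nucleons as the elementary constituents, and it depends on a small difference of nuclear energies. A Fermi gas at fixed density would give $\bar T_{\rm Ti}-\bar T_{\rm Pt}\simeq-0.4$ MeV, and a limit on $\epsilon$ weaker by a factor between two and three. The theorems do not depend on this input.

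Secondly, the theorems concern nonrelativistic models with commuting coordinates, in which gravity and the internal forces are functions of the position operators that carry the minimal length. Noncommuting coordinates, and the momentum--dependent interactions proposed in [8], are not covered. By Theorem 2, a model that is to have both a minimal length and an exact WEP must lie outside the class considered here.

\end{document}
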